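\documentclass[letterpaper,10pt]{article}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\MM}{\mathcal M}
\newcommand{\SL}{\operatorname{SL}_2(\mathbb R)}
\newcommand{\Lag}{\operatorname{Lag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Discontinuity and a Poisson formula for the dynamical Hodge decomposition}
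\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Teichm\"uller geodesic flow splits the real Hodge bundle almost everywhere into two Lagrangian distributions. A problem in the list of Hubert--Masur--Schmidt--Zorich asks whether they are continuous and whether they have a topological or geometric definition. We show that they are discontinuous at every point, even after modification on a null set, and that no Borel distribution with the same invariance exists on a residual set. On the other hand, they are the boundary values of the Hodge decomposition on Teichm\"uller disks, and they determine it by an exact averaging formula. As applications, we find their optimal H\"older exponent as functions of the direction, prove a Torelli theorem for them, and express the sum of Lyapunov exponents as their average Maslov index.
\end{abstract}

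\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

While studying how the leaves of a measured foliation wind around a surface, Zorich \cite{Zo1} found that their homology classes stay close to a Lagrangian subspace. This subspace comes from the Oseledets splitting of the Hodge bundle over the Teichm\"uller geodesic flow \cite{KZ}. Forni \cite{Fo} proved that the Lyapunov exponents of any component of a stratum of Abelian differentials satisfy $1=\lambda_1>\lambda_2\geq\cdots\geq\lambda_g>0$. Hence for almost every $(X,\omega)$ there is a splitting
$$H^1(X,\RR)=E^s(X,\omega)\oplus E^u(X,\omega)$$
into stable and unstable Lagrangian subspaces, known as the \emph{dynamical Hodge decomposition}. The problem list \cite{HMSZ} (see also \cite{Zo2}) asks for the properties of these distributions, in particular their continuity, and for a topological or geometric way to define them.

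Several results on this problem are known. Forni \cite{Fo} described the two subspaces almost everywhere by basic currents, and Bufetov \cite{Bu} described them by finitely additive transverse measures. Chaika and Eskin \cite{CE} showed that the Oseledets filtration exists in almost every direction on \emph{every} translation surface. Ara\'ujo, Bufetov, and Filip \cite{ABF} proved that Oseledets subspaces are H\"older continuous, with some exponent, on compact sets of measure close to one.

In this paper we answer both questions. Throughout, $(X,\omega)$ has genus $g\geq2$ and area one. Its $\SL$-orbit closure $\MM$ carries a natural ergodic probability measure $\mu$ \cite{EMM}. We call $(X,\omega)$ and $\MM$ \emph{non-degenerate} if $\lambda_g>0$ for $\mu$. All components of strata are non-degenerate. For $\theta\in\RR/\pi\ZZ$, write
$$E(\theta)=E^s(X,e^{-i\theta}\omega)\subset H^1(X,\RR).$$
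Since $E^u=E(\pi/2)$, it suffices to study $E^s$.

The subspace $E^s$ is determined by the projective class of the measured foliation $\Re\omega$. In particular, it is invariant under the group $P\subset\SL$ of lower triangular matrices with positive diagonal. An \emph{invariant Lagrangian field} on a $P$-invariant set $G\subset\MM$ is a choice of a Lagrangian subspace of $H^1(X,\RR)$ for each $(X,\omega)\in G$ which is flat along $P$-orbits. Any construction of a Lagrangian subspace from the projective measured foliation gives such a field. Our main result is the following.

\begin{theorem}\label{main}
Let $(X,\omega)$ be non-degenerate with orbit closure $\MM$.
\begin{itemize}
\item[(1)] For almost every $\theta$, the subspace $H^{1,0}$ converges to $E(\theta)\otimes\mathbb C$ along the Teichm\"uller ray of $e^{-i\theta}\omega$. Conversely, if $\Pi_\theta$ is the projection onto $E(\theta)$ that is orthogonal for the Hodge norm of $X$, then
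\begin{equation}\label{eq:average}
\frac1\pi\int_0^\pi\Pi_\theta\,d\theta=\frac12\operatorname{Id}.
\end{equation}
No other weight one Hodge structure polarized by the intersection form satisfies \eqref{eq:average}.
\item[(2)] A map that agrees with $\theta\mapsto E(\theta)$ almost everywhere has no point of continuity. The same holds for a distribution on $\MM$ that agrees with $E^s$ almost everywhere.
\item[(3)] An invariant Lagrangian field on a dense subset of $\MM$ has no point of continuity. There is no invariant Lagrangian field with the Baire property, and in particular no Borel one, on a residual subset of $\MM$. On a subset of full measure, $E^s$ is the only measurable invariant Lagrangian field up to null sets.
\end{itemize}
\end{theorem}

Thus the dynamical Hodge decomposition has a geometric definition, but no Borel definition of it extends to a topologically generic foliation. In contrast, the line in $E^s$ spanned by the asymptotic cycle $\Re\omega$ is defined and continuous everywhere.

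The proof gives the exact regularity that survives on large sets.

\begin{corollary}\label{cor:holder}
Let $(X,\omega)$ be non-degenerate. If $0<\alpha<\lambda_g$, then $\theta\mapsto E(\theta)$ is $\alpha$-H\"older outside a set of arbitrarily small measure. If $\alpha>\lambda_g$, then it is not $\alpha$-H\"older on any set of positive measure, and neither is $E^s$ on any subset of $\MM$ of positive measure.
\end{corollary}

The subspaces $E(\theta)$ also determine the surface. In particular they distinguish surfaces with the same absolute periods, which the asymptotic cycles do not.

\begin{corollary}\label{cor:torelli}
Let $(X,\omega)$ and $(X',\omega')$ be non-degenerate. Suppose that a symplectic isomorphism $H^1(X,\ZZ)\to H^1(X',\ZZ)$ takes $E(\theta)$ to $E'(\theta)$ for a set of $\theta$ of positive measure. Then $(X',\omega')\cong(X,\pm\omega)$.
\end{corollary}

In Section~\ref{sec:app} we show that $\lambda_1+\cdots+\lambda_g$ is the average Maslov index of three of the subspaces $E(\theta)$. We also give a criterion for the law of $E(\theta)$ to be singular.

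Our method is to treat the period matrix on a Teichm\"uller disk as a matrix-valued inner function. This viewpoint comes from spectral theory, where boundary values of Weyl functions give Oseledets spaces \cite{KS}. The mean value property of such functions underlies L\"owner's lemma, Herman's method \cite{He}, and the Poisson kernel of scattering theory \cite{MPS}. The last assertion of Theorem~\ref{main}\,(3) is close to a theorem of Bonatti, Eskin, and Wilkinson \cite{BEW} on $P$-invariant measures on projective bundles. We follow their use of such measures, but need no irreducibility assumption.

Two questions are not treated here. Our arguments do not apply to the intermediate subspaces of the Oseledets flag, and we do not consider orbit closures with zero exponents, for which $E^s$ is not Lagrangian.

\section{Boundary values of period matrices}\label{sec:boundary}

In this section we work with an arbitrary holomorphic map from the unit disk $\DD$ to the Siegel upper half-space. The results will be applied to Teichm\"uller disks in the next section.

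Let $H$ be a real symplectic vector space of dimension $2g$. Choose a real symplectic basis and write elements of $H$ as $c=(A,B)$ with $A,B\in\RR^g$. A holomorphic family of polarized weight one Hodge structures on $H$ is given by $H^{1,0}_z=\{B=\tau(z)A\}$, where $\tau(z)$ is a holomorphic symmetric matrix and $Y(z)=\Im\tau(z)$ is positive definite. The Hodge norm is
\begin{equation}\label{eq:norm}
\|c\|_z^2=(B-\tau A)^*Y^{-1}(B-\tau A)\geq A^{T}YA.
\end{equation}
It satisfies $|\langle c,c'\rangle|\leq\|c\|_z\|c'\|_z$ for the symplectic form.

For $\theta\in\RR/\pi\ZZ$ and $0<h\leq1$, let $z_h=z_h(\theta)=(1-h)e^{2i\theta}$. We make the following assumption throughout this section.

\begin{quote}
$(*)$ There is $\lambda>0$ such that for almost every $\theta$ there exist a $g$-dimensional subspace $E(\theta)\subset H$ and a vector $b\notin E(\theta)$ with
$$\|c\|^2_{z_h}\leq h^{\lambda-o(1)}\ \text{ for all }c\in E(\theta),\qquad \|b\|^2_{z_h}\leq h^{-\lambda-o(1)}\qquad(h\to0).$$
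\end{quote}
The vectors whose norms tend to zero form an isotropic subspace. Hence this subspace equals $E(\theta)$, which is therefore Lagrangian.

\begin{lemma}\label{lem:limit}
For almost every $\theta$, there is a real symmetric matrix $Z(\theta)$ with $E(\theta)=\{B=Z(\theta)A\}$, and
\begin{equation}\label{eq:rates}
\|\tau(z_h)-Z(\theta)\|\leq h^{\lambda-o(1)},\qquad \tr Y(z_h)=h^{\lambda+o(1)}.
\end{equation}
Moreover, any fixed Lagrangian subspace of $H$ is transverse to $E(\theta)$ for almost every $\theta$.
\end{lemma}

\begin{proof}
For $0\neq a\in\RR^g$, the function $a^T\tau a$ takes values in the upper half-plane, so it has finite radial limits almost everywhere. By polarization, $\tau(z_h)$ has a finite limit $Z(\theta)$ for almost every $\theta$. For $c=(A,B)\in E(\theta)$, formula \eqref{eq:norm} gives
\begin{equation}\label{eq:graph}
|B-\tau(z_h)A|^2\leq \tr Y(z_h)\cdot\|c\|^2_{z_h}\longrightarrow0.
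\end{equation}
Hence $B=Z(\theta)A$ on $E(\theta)$. As $\dim E(\theta)=g$, every $A\in\RR^g$ occurs. It follows that $Z(\theta)$ is real and that $E(\theta)$ is its graph.

The inequality in \eqref{eq:norm} now gives $\tr Y(z_h)\leq h^{\lambda-o(1)}$. Inserting this in \eqref{eq:graph} gives the first estimate in \eqref{eq:rates}. After subtracting an element of $E(\theta)$, we can assume that the vector $b$ in $(*)$ has the form $(0,B)$ with $B\neq0$. Then $\|b\|_z^2\geq|B|^2/\tr Y(z)$, and so $\tr Y(z_h)\geq h^{\lambda+o(1)}$.

Finally, $E(\theta)$ is transverse to $\{A=0\}$, and every Lagrangian subspace has this form in a suitable real symplectic basis.
\end{proof}

Denote the harmonic measure of $z\in\DD$ by
$$d\sigma_z(\theta)=\frac{1-|z|^2}{|e^{2i\theta}-z|^2}\,\frac{d\theta}{\pi}.$$
The Cauchy law with parameter $x+iy$, where $y>0$, has density $\frac1\pi\frac{y}{(s-x)^2+y^2}$ in the variable $s\in\RR$.

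\begin{lemma}\label{lem:poisson}
For every $z\in\DD$ we have
\begin{equation}\label{eq:poisson}
\int(Z(\theta)+i)^{-1}\,d\sigma_z(\theta)=(\tau(z)+i)^{-1}.
\end{equation}
If $C\neq0$ is a real positive semidefinite matrix, then the law of $\tr(CZ)$ under $\sigma_z$ is the Cauchy law with parameter $\tr(C\tau(z))$.
\end{lemma}

\begin{proof}
The functions $(\tau+i)^{-1}$ and $\exp(is\tr(C\tau))$, for $s\geq0$, are bounded and holomorphic. Hence they are the Poisson integrals of their radial limits, which are given by Lemma~\ref{lem:limit}. The first function yields \eqref{eq:poisson}. The second yields the characteristic function of the stated Cauchy law.
\end{proof}

\begin{proposition}\label{prop:range}
Suppose $\lambda<1$. For all nonempty open intervals $I\subset\RR/\pi\ZZ$ and $J\subset\RR$, the set $\{\theta\in I\mid\tr Z(\theta)\in J\}$ has positive measure.
\end{proposition}

\begin{proof}
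Let $f=\tr\tau$ and $\varphi=(f-i)/(f+i)$. By Lemma~\ref{lem:limit}, $\varphi$ is an inner function. We use Seidel's theorem \cite[Chapter II, \S6]{Ga}: at each point of the unit circle, an inner function either extends holomorphically or has the whole closed disk as its cluster set.

Suppose the set in question is null. Take $x\in J$ and let $w=(x-i)/(x+i)$. For some $\delta>0$, the boundary values satisfy $\Re(\bar w\varphi)\leq1-\delta$ almost everywhere on $I$. By the Poisson formula, $\limsup\Re(\bar w\varphi(z))\leq1-\delta$ as $z\to e^{2i\theta}$, for every $\theta\in I$. Thus $w$ is not a cluster value there, and $\varphi$ extends holomorphically across the arc. It follows that
$$\frac{4\tr Y(z_h)}{|f(z_h)+i|^2}=1-|\varphi(z_h)|^2=O(h)$$
for $\theta\in I$. For almost every such $\theta$ the denominator has a finite limit, so $\tr Y(z_h)=O(h)$. This contradicts \eqref{eq:rates} because $\lambda<1$.
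\end{proof}

\begin{proposition}\label{prop:holder}
For almost every $\theta$ and every $\varepsilon>0$, the inequalities
\begin{equation}\label{eq:holder}
h^{\lambda+\varepsilon}\leq\|Z(\theta')-Z(\theta)\|\leq h^{\lambda-\varepsilon}
\end{equation}
hold for all $\theta'\in[\theta-h,\theta+h]$ outside a set of measure $o(h)$. Consequently, if $\alpha>\lambda$, then $E$ is not $\alpha$-H\"older on any set of positive measure. If $0<\alpha<\lambda$, then $E$ is $\alpha$-H\"older outside a set of arbitrarily small measure.
\end{proposition}

\begin{proof}
Fix $\theta$ satisfying \eqref{eq:rates}. On $[\theta-h,\theta+h]$ the density of $\sigma_{z_h}$ is at least a constant multiple of $1/h$. So it suffices to show that \eqref{eq:holder} fails with $\sigma_{z_h}$-probability tending to zero.

By Lemma~\ref{lem:poisson} and \eqref{eq:rates}, for fixed $a\neq0$ the variable $a^T(Z(\theta')-Z(\theta))a$ has a Cauchy law whose parameter has modulus at most $h^{\lambda-o(1)}$. By polarization, the upper bound fails with probability at most $h^{\varepsilon-o(1)}$. The density of $\tr Z(\theta')$ is at most $1/(\pi\tr Y(z_h))=h^{-\lambda+o(1)}$. Hence the lower bound also fails with probability at most $h^{\varepsilon-o(1)}$. This proves the first claim. The second follows by applying the lower bound at a Lebesgue density point, since $Z$ is a smooth chart on the Lagrangian Grassmannian.

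Now let $0<\alpha<\lambda$. Let $K_N$ be the set of $\theta$ such that
$$\|\tau(z_h(\theta))-Z(\theta)\|+\tr Y(z_h(\theta))\leq Nh^\alpha\quad\text{for all }0<h\leq1.$$
By \eqref{eq:rates}, these sets increase to a set of full measure. Take $\theta,\theta'\in K_N$ with $h=|\theta-\theta'|\leq1$. The points $z=z_h(\theta)$ and $z'=z_h(\theta')$ are at uniformly bounded hyperbolic distance. The Schwarz--Pick lemma for the functions $a^T\tau a$ gives $\|\tau(z)-\tau(z')\|=O(\tr Y(z))$. Therefore $\|Z(\theta)-Z(\theta')\|=O(Nh^\alpha)$.
\end{proof}

\section{Teichm\"uller disks}\label{sec:disks}

In this section we prove Theorem~\ref{main}\,(1) and (2) and the two corollaries.

For $z\in\DD$, let $X_z$ be the Riemann surface on which $\omega+z\bar\omega$ is holomorphic. The surfaces $X_z$ form a holomorphic family, so their Hodge structures on $H=H^1(X,\RR)$ define a holomorphic map $\tau$ as in Section~\ref{sec:boundary}. Let $g_t=\operatorname{diag}(e^t,e^{-t})$. The Riemann surface underlying $g_t(X,e^{-i\theta}\omega)$ is $X_z$ with $z=e^{2i\theta}\tanh t$. In the previous notation, $h=1-\tanh t$ is comparable to $e^{-2t}$.

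We will use the following known facts.
\begin{itemize}
\item The logarithm of the Hodge norm of a nonzero class is Lipschitz on $\DD$ for the hyperbolic metric, with a uniform constant. Moreover, $\lambda_2<1$ \cite[Section 2]{Fo}.
\item For every $(X,\omega)$ and almost every $\theta$, the conclusion of the Oseledets theorem holds along $g_t(X,e^{-i\theta}\omega)$, $t\geq0$, with the exponents $\pm\lambda_1,\ldots,\pm\lambda_g$ of the orbit closure \cite{CE}.
\end{itemize}
If $(X,\omega)$ is non-degenerate, the second fact gives $(*)$ with $\lambda=\lambda_g$. Here $E(\theta)$ is the stable subspace and $b$ is any vector with exponent $\lambda_g$. The first fact gives $\lambda_g<1$. It also shows that asymptotic rays in $\DD$ have the same stable subspace, so that $E(\theta)$ depends only on the boundary point of the Teichm\"uller disk.

\begin{proof}[Proof of Theorem~\ref{main}\,(1)]
The convergence is Lemma~\ref{lem:limit}. Take any polarized weight one Hodge structure on $H$, and choose a real symplectic basis in which its period matrix is $i\operatorname{Id}$. Its Hodge norm is the Euclidean norm in this basis. The orthogonal projection onto the graph of $Z=Z(\theta)$ is
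$$\begin{pmatrix}(1+Z^2)^{-1}&Z(1+Z^2)^{-1}\\ Z(1+Z^2)^{-1}&1-(1+Z^2)^{-1}\end{pmatrix}.$$
Since $(Z+i)^{-1}=(Z-i)(1+Z^2)^{-1}$, this projection has average $\frac12\operatorname{Id}$ if and only if $(Z+i)^{-1}$ has average $(2i)^{-1}\operatorname{Id}$. By \eqref{eq:poisson} at $z=0$, this happens if and only if $\tau(0)=i\operatorname{Id}$, that is, if and only if the chosen Hodge structure is that of $X$.
\end{proof}

For the second part of the theorem we need the counterpart of Proposition~\ref{prop:range} on $\MM$. We work in orbifold charts, where the bundle $H^1(X,\RR)$ has a flat trivialization. Call a set of Lagrangian subspaces \emph{bounded} if, in some real symplectic basis, it consists of the graphs of a bounded set of matrices. Every Lagrangian subspace has a bounded closed neighborhood.

\begin{proposition}\label{prop:unbounded}
Let $U\subset\MM$ be a nonempty open set with a flat trivialization. No bounded set contains $E^s(X,\omega)$ for almost every $(X,\omega)\in U$.
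\end{proposition}

\begin{proof}
Suppose there is such a set. The measure $\mu$ is rotation invariant, has full support, and almost every point has dense orbit. By Fubini's theorem, there is a non-degenerate $(X,\omega)\in U$ such that $E(\theta)$ lies in the bounded set for almost every $\theta$ near $0$. In the corresponding basis, $\tr Z$ is then essentially bounded on an interval. This contradicts Proposition~\ref{prop:range}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(2)]
A map takes values in a bounded set near any point of continuity. The two claims thus follow from Propositions~\ref{prop:range} and~\ref{prop:unbounded}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
The claims about $\theta\mapsto E(\theta)$ are contained in Proposition~\ref{prop:holder}. By Fubini's theorem, a subset of $\MM$ of positive measure meets the rotation orbit of some surface with dense orbit in a set of positive measure. This gives the remaining claim.
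\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torelli}]
Identify the two cohomology groups. The bounded holomorphic functions $(\tau+i)^{-1}$ and $(\tau'+i)^{-1}$ have equal boundary values on a set of positive measure. Hence $\tau=\tau'$ on $\DD$. By the Torelli theorem at $z=0$, the identification is induced up to sign by an isomorphism $X\cong X'$, so we can assume that $X=X'$.

For almost every $\theta$, the classes whose norms decay with exponent $-1$ along $z_h(\theta)$ form a line, because $\lambda_2<1$. This line contains both $\Re(e^{-i\theta}\omega)$ and $\Re(e^{-i\theta}\omega')$. Consider the real linear map taking $\Re\omega,\Im\omega$ to $\Re\omega',\Im\omega'$. It preserves almost every line in its domain, so it is a scalar. Both areas are one, and hence $\omega'=\pm\omega$.
\end{proof}

\begin{remark}
On a component of a stratum with a zero of order $m$, known results give $\lambda_g\leq1/(m+1)$. Indeed, over a Teichm\"uller curve the differentials vanishing at that zero form a subbundle of the Hodge bundle of rank $g-1$ and normalized degree at least $\lambda_1+\cdots+\lambda_g-1/(m+1)$, see \cite{YZ}. This degree is at most $\lambda_1+\cdots+\lambda_{g-1}$ by \cite{EKMZ}, and the bound passes to the stratum by \cite{BEW}. Corollary~\ref{cor:holder} thus shows that the H\"older exponent of $E^s$ on sets of positive measure is at most $1/(2g-1)$ in the minimal strata. In particular, the exponent in \cite{ABF} cannot be made independent of the genus.
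\end{remark}

\section{Invariant Lagrangian fields}\label{sec:fields}

In this section we prove Theorem~\ref{main}\,(3). Let $\Lag\to\MM$ be the bundle of Lagrangian Grassmannians of $H^1(X,\RR)$. Its fibers are compact, and $P$ acts on it by parallel transport. The group $P$ is generated by the matrices $g_t$ and $u_s=\left(\begin{smallmatrix}1&0\\ s&1\end{smallmatrix}\right)$.

\begin{proposition}\label{prop:unique}
Every $P$-invariant probability measure $\nu$ on $\Lag$ that projects to $\mu$ is concentrated on the graph of $E^s$.
\end{proposition}

\begin{proof}
Fix a non-degenerate $(X,\omega)$ and a Lagrangian subspace $W$. The backward ray of $u_s(X,\omega)$ is asymptotic to the forward ray of $(X,e^{-i\theta}\omega)$ with $\cot\theta=s$. Hence $E^u(u_s(X,\omega))=E(\theta)$. By Lemma~\ref{lem:limit}, this subspace is transverse to $W$ for almost every $s$. Since $\nu$ is invariant under $u_s$, Fubini's theorem shows that $W$ is transverse to $E^u$ for $\nu$-almost every point $(X,\omega,W)$.

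Such a $W$ is the graph of a linear map $T\colon E^s\to E^u$. Under $g_{-t}$, the space $E^s$ expands exponentially and $E^u$ contracts exponentially. So the Hodge operator norm of $T$ tends to zero along $\nu$-almost every backward orbit. The law of this norm under $\nu$ does not depend on $t$. Therefore $T=0$ almost everywhere.
\end{proof}

\begin{proposition}\label{prop:closed}
Let $\mathcal C\subset\Lag$ be a closed $P$-invariant set with nonempty fibers. Over no nonempty open set with a flat trivialization are all fibers of $\mathcal C$ contained in one bounded set.
\end{proposition}

\begin{proof}
Consider the probability measures on $\mathcal C$ that project to $\mu$. They form a convex set, which is nonempty because $\mathcal C$ has a Borel section. It is weakly compact because $\mathcal C\to\MM$ is proper. The amenable group $P$ acts continuously and affinely on this set, and so has a fixed point. By Proposition~\ref{prop:unique}, the set $\mathcal C$ contains $E^s$ almost everywhere. The claim now follows from Proposition~\ref{prop:unbounded}.
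\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(3)]
Let $W$ be an invariant Lagrangian field on $G\subset\MM$.

Suppose first that $G$ is dense, and let $\mathcal C$ be the closure of the graph of $W$. It is $P$-invariant, and its fibers are nonempty by compactness. Near a point of continuity of $W$, all these fibers would lie in one bounded set. This is ruled out by Proposition~\ref{prop:closed}.

Suppose next that $G$ is residual and $W$ has the Baire property. Regard $W$ as a section of $\Lag$ over $G$. Let $\mathcal C$ be the set of points of $\Lag$ all of whose neighborhoods have non-meager preimage under $W$. This set is closed, and it is $P$-invariant because $P$ acts by homeomorphisms. If some fiber of $\mathcal C$ were empty, then the corresponding fiber of $\Lag$ would be covered by finitely many open sets with meager preimages. A nonempty open subset of $\MM$ would then be meager, contrary to Baire's theorem. So all fibers of $\mathcal C$ are nonempty.

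Now work in a flat trivialization, and cover the Lagrangian Grassmannian by finitely many bounded closed sets. For one of them, say $S$, the set of points where $W\in S$ is non-meager. By the Baire property, it is residual in some nonempty open set $U$. The fibers of $\mathcal C$ over $U$ then lie in $S$, which contradicts Proposition~\ref{prop:closed}.

Finally, if $W$ is measurable and $G$ has full measure, we apply Proposition~\ref{prop:unique} to the image of $\mu$ under $W$.
\end{proof}

\section{Sums of Lyapunov exponents}\label{sec:app}

Let $L=\lambda_1+\cdots+\lambda_g$. The Kontsevich--Forni formula \cite{KZ,Fo} computes $L$ from the classical Hodge decomposition. In our notation it reads
\begin{equation}\label{eq:KF}
L=-\int_\MM\partial_z\partial_{\bar z}\log\det Y(z)\big|_{z=0}\,d\mu.
\end{equation}
We first give its counterpart for the dynamical one. For Teichm\"uller curves it is an instance of the description of Toledo invariants by boundary maps due to Burger, Iozzi, and Wienhard \cite{BIW}.

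The Maslov index of three pairwise transverse Lagrangian subspaces, given as the graphs of $Z_1,Z_2,Z_3$, is
\begin{equation}\label{eq:maslov}
\pm\big(\sgn(Z_1-Z_2)+\sgn(Z_2-Z_3)+\sgn(Z_3-Z_1)\big),
\end{equation}
where $\sgn$ denotes the signature. It does not depend on the symplectic basis. We fix the overall sign so that $E(0),E(\pi/3),E(2\pi/3)$ have index $1$ on a flat torus.

\begin{theorem}\label{thm:maslov}
If $\MM$ is non-degenerate, then
$$L=\int_\MM\operatorname{Maslov}\big(E(0),E(\pi/3),E(2\pi/3)\big)\,d\mu.$$
\end{theorem}

\begin{proof}
For $z,w\in\DD$, the matrix $(\tau(z)-\overline{\tau(w)})/2i$ has positive definite Hermitian part. Let $F(z,w)$ be the trace of its principal logarithm. Then $F$ is holomorphic in $z$ and antiholomorphic in $w$, and
$$F(z,z)=\log\det Y(z),\qquad|\Im F|\leq g\pi/2.$$
By Lemma~\ref{lem:limit}, the matrix $Z(\theta)-Z(\theta')$ is invertible for almost every $(\theta,\theta')$. Applying the Poisson formula first in $z$ and then in $w$, we obtain
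$$\Im F(z,w)=-\frac\pi2\iint\sgn(Z(\theta)-Z(\theta'))\,d\sigma_z(\theta)\,d\sigma_w(\theta').$$
Define
$$\Psi(z_1,z_2,z_3)=\Im\big(F(z_1,z_2)+F(z_2,z_3)+F(z_3,z_1)\big).$$
By \eqref{eq:maslov}, $\Psi$ is a universal constant times the Poisson integral, in three variables, of $\operatorname{Maslov}(E(\theta_1),E(\theta_2),E(\theta_3))$.

The $\mu$-average of this index is an alternating function of $(\theta_1,\theta_2,\theta_3)$. It is invariant under $\SL$, which acts transitively on positively oriented triples. Hence it is $c$ times the corresponding index on a flat torus, where $c$ is the integral in the statement. It follows that $\int\Psi\,d\mu=c\,\Psi_1$, where $\Psi_1$ is the function $\Psi$ of a torus.

Apply $2i\,\partial_{z_1}\partial_{\bar z_2}$ at the origin. We can differentiate under the integral sign because the functions $\Psi$ are uniformly bounded and harmonic in each variable. The operator takes $\Psi$ to $\partial_z\partial_{\bar z}\log\det Y|_{z=0}$. For a torus, $\tau$ is a M\"obius isomorphism onto the upper half-plane, and this number is $-1$. Thus $c=L$ by \eqref{eq:KF}.
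\end{proof}

The sum $L$ also constrains the law of $E(\theta)$. Let $H_0\subset H$ be the symplectic complement of the plane spanned by $\Re\omega$ and $\Im\omega$. It is a sub-Hodge structure for every $z\in\DD$, so Section~\ref{sec:boundary} applies to it. We use the subscript $0$ for the resulting objects. In particular, $E_0(\theta)=E(\theta)\cap H_0$.

\begin{proposition}\label{prop:singular}
Let $(X,\omega)$ be non-degenerate with $g(L-1)>2$. Then the law of $E_0(\theta)$, for uniformly distributed $\theta$, is singular with respect to the Lebesgue measure on the Lagrangian Grassmannian of $H_0$.
\end{proposition}

\begin{proof}
Choose a basis of $E_0(\theta)$ with exponents $-\lambda_2,\ldots,-\lambda_g$. By \eqref{eq:norm} and Hadamard's inequality, $\det Y_0(z_h)\leq h^{L-1-o(1)}$ for almost every $\theta$. Fix a small $\varepsilon>0$. There is a set $K$ of directions, with complement of arbitrarily small measure, on which $\det Y_0(z_h)\leq h^{L-1-\varepsilon}$ for all $h$ below a uniform threshold.

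For such $h$, cover $K$ by $O(1/h)$ intervals $I_j$ of radius $h$ centered at points $\theta_j\in K$. Let $S_j$ be the set of real symmetric matrices $Z$ of size $g-1$ with
$$\big\|Y_0^{-1/2}(Z-\Re\tau_0)Y_0^{-1/2}\big\|\leq h^{-\varepsilon},$$
where $\tau_0$ and $Y_0$ are evaluated at $z_h(\theta_j)$. By Lemma~\ref{lem:poisson} and polarization, $Z_0(\theta)\in S_j$ for all $\theta\in I_j$ outside a set of measure $O(h^{1+\varepsilon})$. Hence $Z_0(\theta)\in\bigcup S_j$ for all $\theta\in K$ outside a set of measure $O(h^\varepsilon)$.

The volume of $S_j$ is a constant times $(\det Y_0)^{g/2}h^{-\varepsilon g(g-1)/2}$. So the volume of $\bigcup S_j$ is
$$O\big(h^{\,g(L-1)/2-1-\varepsilon g^2/2}\big),$$
which tends to zero with $h$ if $\varepsilon$ is small enough. This proves singularity.
\end{proof}

\begin{example}
For a non-degenerate surface of genus two, $E_0(\theta)$ is a line in the plane $H_0$. Choose a basis with $\tau_0(0)=i$. By Lemma~\ref{lem:poisson}, the slope of this line has the standard Cauchy law, so the line is exactly uniformly distributed for the Hodge metric of $X$. On the other hand, the formula of \cite{EKZ} gives $L\geq(g-1)/6$. By Proposition~\ref{prop:singular}, the law of $E_0(\theta)$ is therefore singular for every surface of genus $g\geq9$ with dense orbit in a component of a stratum, although each variable $a^TZ_0(\theta)a$ with $a\neq0$ still has a Cauchy law.
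\end{example}

\end{document}
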